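# Global controllability of two species reaction-diffusion systems with strong absorption: a high-frequency method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of two reaction-diffusion equations on a bounded domain, with one control localized in an arbitrary open set. The second species is fed by an odd power $u^m$ of the first and undergoes an absorption $-v^p$, with $p\ge3$ odd. For a single equation, such an absorption rules out global controllability in small time. We prove that a large class of systems with $m\neq p$ is nevertheless globally approximately controllable, and globally exactly controllable to trajectories, in any time and in any dimension. The class contains the Caginalp phase-field system with its cubic nonlinearity, the FitzHugh–Nagumo system, and the reversible reactions $n_1U\rightleftharpoons n_2V$ with $n_1\ne n_2$ odd. The condition $m\ne p$ cannot be dropped. The control serves to store two large, rapidly oscillating waves in $u$. As they decay, the first erases the memory of $v$ and the second gives it a prescribed profile.

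## 1. Introduction

Throughout the paper, $\Omega\subset\mathbb R^N$ ($N\ge1$) is a bounded connected open set with $C^2$ boundary, $\omega\subset\Omega$ is open and nonempty, $T>0$ and $Q_T=(0,T)\times\Omega$. Our subject is the system

$$
\begin{cases}
\partial_tu-d_1\Delta u=a_3\Delta v+f_1(u,v)+h1_\omega&\text{in }Q_T,\\
\partial_tv-d_2\Delta v=f_2(u,v)&\text{in }Q_T,\\
u=v=0&\text{on }(0,T)\times\partial\Omega,\\
(u,v)(0)=(u_0,v_0)&\text{in }\Omega,
\end{cases}\tag{NL}
$$

where $d_1,d_2>0$, $a_3\in\mathbb R$, and $f_1,f_2$ are polynomials. The term $a_3\Delta v$ is included in order to cover phase-field models. All the systems on $\Omega$ below carry the same boundary and initial conditions.

Our question is a **global** one: can $h$ bring arbitrarily large data to zero, or onto a given trajectory, in an arbitrarily short time?

### 1.1. Context

Null-controllability of the heat equation goes back to Lebeau and Robbiano [LR] and to Fursikov and Imanuvilov [FI]. When $\partial_uf_2\neq0$, the method of de Teresa [dT] and a linearization give local results for (NL). Coron, Guerrero and Rosier [CGR] treated a degenerate cubic coupling by the return method. Le Balc'h then obtained a global result for all odd powers.

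**Theorem 1.1** ([LB1]). *If $d_1=d_2=1$, $a_3=0$, $f_1=0$ and $f_2=u^m$ with $m$ odd, then (NL) is globally null-controllable in any time.*

In that system, as in the three-equation cascade of [CG], homogeneity makes the local and global problems equivalent. Once $v$ enters nonlinearly, the available statement is local.

**Theorem 1.2** (Le Balc'h and Takahashi, [LBT, Theorem 1.1]). *Let $a_3=0$, $f_1=b_1u^n$ and $f_2=b_2u^m+b_3v^p$, with $n,m,p\ge1$, $b_2\ne0$ and $m$ odd. Let $N+2<q<\infty$. All data that are small enough in $L^\infty(\Omega)^2$ can be steered to zero in time $T$, with a control in $L^q$ and a bounded state.*

For reversible chemical reactions, local results are proved in [CGR] and [LB3]. For phase-field systems, [Ba], [AKBDK] and [GBPG] give local results, and global ones for nonlinearities of at most slightly superlinear growth. The latter condition excludes the physical nonlinearity $v-v^3$.

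### 1.2. The obstruction caused by absorption

Such growth restrictions are unavoidable for a single absorbing equation, because of the Keller–Osserman estimate (see for instance [BF]).

**Proposition 1.3.** *Let $p>1$, and let $w\ge0$ be a bounded function satisfying $\partial_tw-d\Delta w+c_0w^p\le0$ in $(0,T)\times B(x_0,r)$, with $d,c_0>0$. Then*
$$w(t,x_0)\le C\big(t^{-1/(p-1)}+r^{-2/(p-1)}\big),\qquad C=C(N,p,d,c_0).$$
*The first term can be omitted if $w(0,\cdot)=0$.*

Thus, for $\partial_tv-\Delta v=-v^p+h1_\omega$, the influence of the control away from $\omega$ is bounded independently of $h$, and global null-controllability fails in small time. We refer to [FI], [FCZ], [AT] and [LB2] for this phenomenon and for slightly superlinear nonlinearities.

### 1.3. The "power system" with absorption

The simplest system that combines the two difficulties is
$$\partial_tu-d_1\Delta u=h1_\omega,\qquad \partial_tv-d_2\Delta v=u^m-v^p.\tag{Power}$$
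An indirect control might be expected to do no better than a direct one. We show that it does: (Power) is globally null-controllable in any time for all odd $m\ge1$ and all odd $p\ge3$.

### 1.4. A high-frequency approach

The control is first used on an interval $(0,T_0)$. Its only task is to give $u(T_0)$ a large and rapidly oscillating profile, and we keep no information on $v(T_0)$. It is then switched off. The oscillations of $u$ die out, highest frequency first, and each of them acts on $v$ throughout $\Omega$ while it lasts.

- A first wave makes $v$ large and positive, whatever its previous value. The absorption then makes $v$ forget its past.
- A second, slower wave pushes $v$ downward. Its amplitude is adjusted on each cell of a grid so that $v$ ends at a prescribed value.
- Nothing is controlled between the cells. These regions shrink to hypersurfaces, which are removable because $p\ge3$.

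Both waves have zero mean, so they leave no trace on $u$.

Relying on the nonlinearity along a large trajectory is the philosophy of Coron's return method [Co]. Generating missing directions through large oscillations is an idea of Agrachev and Sarychev [AS], applied to polynomial parabolic equations by Nersesyan [Ne]. In those two works the controls are not localized. The removability argument is that of Brezis and Friedman [BF] and of Baras and Pierre [BP]. Section 4 is a construction of Lyapunov–Perron type.

## 2. Main results

### 2.1. Definitions and usual properties

After a linear change of unknowns, our models take the form
$$
\begin{cases}
\partial_tu-d_1\Delta u=a_1u+a_2v+a_3\Delta v+h1_\omega,\\
\partial_tv-d_2\Delta v=f(u,v)+\kappa h1_\omega,
\end{cases}\tag{S}
$$
with real constants $a_1,a_2,a_3,\kappa$. We make two assumptions.

**(H1)** There are odd integers $m\ge1$ and $p\ge3$, and real numbers $\alpha\neq0$, $\alpha'>0$ and $r_{ij}$, such that
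$$f(u,v)=\alpha u^m-\alpha'v^p+R(u,v),\qquad R(u,v)=\sum_{i/m+j/p<1}r_{ij}u^iv^j.$$

**(H2)** Either $m<p$, or $m>p$ and $a_2=a_3=0$.

We write $\|\cdot\|$ for the supremum norm in space, and $C_0(\Omega)$ for the continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. Let $S(t)=e^{t\Delta}$ be the Dirichlet heat semigroup. Gaussian bounds [Ou] give
$$\|S(t)F\|\le\|F\|,\qquad\|\Delta S(t)F\|\le Ct^{-1}\|F\|.\tag{2.1}$$

Put $S_1(t)=e^{a_1t}S(d_1t)$, $S_2(t)=S(d_2t)$, $\mathcal B=a_2+a_3\Delta$ and $g=f(u,v)+\kappa h1_\omega$. Duhamel's formula for $u$ reads
$$u(t)=S_1(t)u_0+\int_0^tS_1(t-s)(h1_\omega)\,ds+\mathcal Kv(t),\qquad\mathcal Kv(t)=\int_0^t\mathcal BS_1(t-s)v(s)\,ds.\tag{2.2}$$
Inserting Duhamel's formula for $v$ on $(t-\tau,t)$, we get for $0<\tau\le t$
$$\mathcal Kv(t)=\int_0^{t-\tau}\mathcal BS_1(t-s)v(s)\,ds+G(\tau)v(t-\tau)+\int_{t-\tau}^tG(t-s)g(s)\,ds,\tag{2.3}$$
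where $G(t)=\int_0^t\mathcal BS_1(t-s)S_2(s)\,ds$. By (2.1), the operators $G(t)$ are uniformly bounded on $L^\infty$ for $t\le T$.

The contraction principle therefore gives, for bounded data and controls, local existence, uniqueness and continuous dependence of bounded solutions, for both (S) and (NL). Solutions extend as long as they stay bounded. They are continuous in $C_0(\Omega)^2$ for $t>0$, and up to $t=0$ if the data belong to this space. Solutions of (S) are global by Lemma 3.1 below.

**Definition 2.1.** A system is called, in time $T$:

1. *globally approximately controllable* if, from any data in $L^\infty(\Omega)^2$, the states $(u,v)(T)$ reached with $h\in L^\infty(Q_T)$ are dense in $C_0(\Omega)^2$;
2. *globally exactly controllable to trajectories* if, for any such data and any bounded solution $(\bar u,\bar v)$ on $[0,T]$ with zero control, some $h\in L^\infty(Q_T)$ gives $(u,v)(T)=(\bar u,\bar v)(T)$;
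3. *globally null-controllable* if, for any such data, some $h\in L^2(Q_T)$ gives a bounded solution with $(u,v)(T)=0$.

When $0$ is an equilibrium, the second property implies the third.

### 2.2. Statements

**Theorem 2.2.** *Under (H1) and (H2), system (S) is globally approximately controllable in any time $T>0$.*

**Theorem 2.3.** *Assume that a linear change of unknowns and a rescaling of $h$ transform (NL) into a system (S) satisfying (H1) and (H2). Assume also that $\partial_u^nf_2$ is a nonzero constant for some $n\ge1$. Then (NL) is globally exactly controllable to trajectories in any time $T>0$.*

*In particular, this holds for (S) under (H1) and (H2) when $\kappa=0$.*

**Application 2.4.** The following systems are globally exactly controllable to trajectories in any time, for all $d_1,d_2>0$.

(a) *The Caginalp phase-field system, controlled by a heat source:*
$$\partial_t(\vartheta+L\phi)-d_1\Delta\vartheta=h1_\omega,\qquad\partial_t\phi-d_2\Delta\phi=\phi-\phi^3+\vartheta.$$
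Take $u=\vartheta+L\phi$ and $v=\phi$, so that $(m,p)=(1,3)$.

(b) *The FitzHugh–Nagumo system, controlled through the recovery variable.* This is (S) with $a_3=\kappa=0$ and $f=v(1-v)(v-v_*)-u$.

(c) *The reversible reaction $n_1U\rightleftharpoons n_2V$, with $n_1\neq n_2$ odd:*
$$\partial_ty_1-d_1\Delta y_1=-n_1(y_1^{n_1}-y_2^{n_2})+h1_\omega,\qquad\partial_ty_2-d_2\Delta y_2=n_2(y_1^{n_1}-y_2^{n_2}).$$
Take $u=n_2y_1+n_1y_2$, and let $v$ be the unknown with the larger exponent. The equation for $u$ is linear, and we obtain (S) with $m=\min(n_1,n_2)<p=\max(n_1,n_2)$. The mixed monomials have total degree $m$, so (H1) holds. The constant $\kappa$ is nonzero when $n_1>n_2$. This covers the reactions $(2k+1)U\rightleftharpoons V$, which are pointed out in [LB1] as lying outside the scope of its local theorem.

Our last result settles null-controllability for (Power), and shows that $m=p$ is a true exception in the preceding theorems.

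**Theorem 2.5.** *Let $p\ge3$ be odd and let $m\ge1$ be an integer.*

1. *For every $T>0$, (Power) is globally null-controllable if and only if $m$ is odd.*
2. *If $m=p$, $d_1=d_2$ and $\Omega\not\subset\overline\omega$, then (Power) is not globally approximately controllable in any time. For small $T$, it is not globally exactly controllable to trajectories.*

**Remark 2.6.** Our controlled solutions are very large and change sign. We claim neither positivity of the concentrations nor a bound on the cost. We do not know whether Theorem 2.2 holds for (Power) when $m=p$ and $d_1\ne d_2$.

## 3. Global approximate controllability

This section proves Theorem 2.2, assuming two key results whose proofs occupy Sections 4 and 5.

### 3.1. Notation and a priori estimates

By rescaling $t,u,v,h$, we assume that $d_1=\alpha=\alpha'=1$. Set
$$\gamma=\frac1{p-1},\qquad\theta=\frac mp,\qquad\nu=\frac\gamma\theta,\qquad\sigma=\frac\gamma m,\qquad\beta=\gamma+\frac\sigma2.$$
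Then $m\nu=p\gamma=\gamma+1$ and $\gamma<\beta\le\frac32\gamma<1$. Every monomial of $R$ satisfies $i\nu+j\gamma\le\gamma+1-\sigma$. If $m<p$, then $\nu\ge\gamma+\sigma$.

The letters $C,c$ denote positive constants that may vary. We use Kato's inequality freely, together with
$$\frac{x^n-y^n}{x-y}\ge c\big(|y|^{n-1}+|x-y|^{n-1}\big)\qquad(n\text{ odd},\ x\ne y).\tag{3.1}$$
The next two lemmas also hold, with the same proofs, for bounded solutions on $\mathbb R^N$.

**Lemma 3.1.** *Solutions of (S) are global. If $\|u\|+\|h\|\le A$ on $[t-\tau,t]$ and $\tau\le1$, then*
$$\|v(t)\|\le C(\tau^{-\gamma}+A^\theta),\tag{3.2}$$
*with $C$ independent of the data. If $m<p$, $\theta<\theta_1<1$ and $H=\|h\|_{L^\infty(Q_T)}$, then on $[0,T]$*
$$\|u\|\le C(1+H),\qquad\|v\|\le C(1+H)^\theta,\qquad\|\mathcal Kv\|\le C(1+H)^{\theta_1},\tag{3.3}$$
*where $C$ depends on the initial data but not on $h$.*

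*Proof.* Young's inequality gives $\operatorname{sign}(v)f\le-\frac12|v|^p+C(1+|u|^m)$. Comparison with an ordinary differential equation yields (3.2). It also yields $\|v(t)\|\le\|v_0\|+C(1+A)^\theta$ when $A=H+\sup_{[0,t]}\|u\|$. This proves global existence if $a_2=a_3=0$.

Now use (2.3) with time origin $t'$ and $\tau=\min\{t-t',(2+\sup\|g\|)^{-1}\}$. We find
$$\Big\|\int_{t'}^t\mathcal BS_1(t-s)v(s)\,ds\Big\|\le C\Big(1+\sup_{[t',t]}\|v\|\Big)\log\Big(2+\sup_{[t',t]}\|g\|\Big).\tag{3.4}$$
For $m<p$, this gives $\|\mathcal Kv\|\le C(1+A)^{\theta_1}$. By (2.2), $A\le C(1+H)+C(1+A)^{\theta_1}$. Global existence and (3.3) follow. ∎

**Lemma 3.2.** *Let $h=0$ and suppose that $\|S_1(t)u(0)\|\le M_0t^{-\nu}$ on $(0,1]$. There are $M$ and $t_*\in(0,1]$, depending only on $M_0$ and the system, such that on $(0,t_*]$*
$$\|u(t)\|\le Mt^{-\nu},\qquad\|v(t)\|+\|\mathcal Kv(t)\|\le Mt^{-\gamma}.\tag{3.5}$$
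*In particular, these bounds do not depend on $v(0)$.*

*Proof.* The bound $\|u(t)\|\le(M_0+1)t^{-\nu}$ holds near $t=0$. As long as it holds, (3.2) with $\tau=t/2$ gives $\|v(t)\|\le Ct^{-\gamma}$, hence $\|g(t)\|\le Ct^{-\gamma-1}$. Then (2.3) with $\tau=t/2$ gives $\|\mathcal Kv(t)\|\le Ct^{-\gamma}$.

By (H2), either $\mathcal K=0$ or $\nu>\gamma$. So $\|\mathcal Kv(t)\|\le\frac12t^{-\nu}$ for $t\le t_*$, and a continuity argument concludes. ∎

In the range $|u|\le Mt^{-\nu}$, $|v|\le Mt^{-\gamma}$, $t\le1$, we have
$$|R|\le Ct^{\sigma-\gamma-1},\qquad|\partial_vR|\le Ct^{\sigma-1},\qquad|\partial_vf|\le Ct^{-1},\qquad|\partial_uf|\le Ct^{\nu-\gamma-1}.\tag{3.6}$$

The next lemma expresses the removability of hypersurfaces. It is proved in Appendix A.1.

**Lemma 3.3.** *Let $\mathcal O$ be $\Omega$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\psi_1,\dots,\psi_n\in C^2(\overline{\mathcal O})$ satisfy $|\{|\psi_i|\le r\}|=O(r)$, and put $F_\rho=\{\min_i|\psi_i|\ge\rho\}$. Let $w\ge0$ be bounded, vanish on $\partial\mathcal O$, and satisfy*
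$$\partial_tw-d_2\Delta w+c_0w^p\le b(t)(1+w)\quad\text{on }(0,\tau)\times\mathcal O,$$
*where $\tau\le1$, $c_0>0$, $b\ge0$ and $\int_0^\tau b\le b_0$. Then, for $0<\rho\le\frac12$ and $\rho\le t\le\tau$,*
$$\|w(t)\|_{L^1}\le C\Big(\|w(0)\|_{L^1(F_\rho)}+\int_0^tb\Big)+C'|\log\rho|^{-1/2}.$$
*Here $C$ depends only on $\mathcal O,c_0,b_0$, while $C'$ also depends on $d_2$ and the $\psi_i$.*

### 3.2. Two key results

The first result says that $u$ can be given any profile, provided nothing is asked of $v$.

**Proposition 3.4.** *Let $(u_0,v_0)\in L^\infty(\Omega)^2$, $T_0>0$, $u^0\in C_c^\infty(\Omega)$ and $\varepsilon>0$. There is $h\in L^\infty(Q_{T_0})$ such that $\mathsf e=u(T_0)-u^0$ satisfies:*

1. *$\|S(t)\mathsf e\|\le\varepsilon t^{-\beta}$ for $0<t\le1$, if $m<p$;*
2. *$\|\mathsf e\|\le\varepsilon$, if $a_2=a_3=0$ (here $m=p$ is also allowed).*

The second result says that a decaying wave of zero mean can force the sign of every solution.

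**Proposition 3.5.** *Let $m\neq p$. There is a finite sum $U(s,y)=\sum_{k\ge1}c_ke^{-k^2s}\cos ky$ such that every bounded solution of*
$$\partial_sV-d_2\partial_y^2V=U^m-V^p\tag{3.7}$$
*on $[1,\infty)\times\mathbb T$ satisfies $\liminf_{s\to\infty}s^\gamma\min_yV(s,y)\ge\gamma^\gamma$.*

We fix this $U$ and define its rescalings
$$U_\ell(t,x)=\ell^\nu U(\ell t,\sqrt\ell\,x_1).$$
They solve the heat equation and satisfy $|U_\ell|\le C\ell^\nu e^{-\ell t}\le Ct^{-\nu}$.

### 3.3. First step of the proof: store two waves in $u$

Fix the initial data, a time $T_0>0$ and a target $(u_1,v_1)\in C_0(\Omega)^2$.

Cut $\Omega$ into open cells $\Omega_j$ by a cubic grid of mesh $\delta$. Let $(u^j,v^j)$ be the value of the target at some point of $\Omega_j$. As functions $\psi_i$, take affine equations of the grid hyperplanes meeting $\Omega$ and a defining function of $\partial\Omega$. For $\rho>0$, the set $F_\rho$ is a compact subset of $\bigcup_j\Omega_j$. Choose $\zeta_j\in C_c^\infty(\Omega_j;[0,1])$ equal to $1$ near $F_\rho\cap\Omega_j$.

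Until Section 3.6, $\delta$, $\rho$ and the $\zeta_j$ are fixed, and $\lambda\to\infty$ through the squares of integers. A quantity is *negligible* if it is $O(\lambda^{-n})$ for every $n$. Fix an integer $K>2\beta/(\beta-\gamma)$ and put
$$\mu=\lambda^K,\qquad t_1=\lambda^{-1/4}.$$
For parameters $\eta_j\in[0,1]$, to be chosen later, define
$$\phi_j=u^j-\eta_jU_\lambda(0,\cdot)+U_\mu(0,\cdot),\qquad u^0=\sum_j\zeta_j\phi_j.$$
All the estimates below are uniform in the $\eta_j$.

Apply Proposition 3.4 with $\varepsilon=e^{-\lambda}$, and take $h=0$ after $T_0$. **From now on in this section, time is counted from $T_0$.** Thus $u(0)=u^0+\mathsf e$, and $v(0)$ is an unknown bounded function.

We shall compare $(u,v)$ on $\Omega_j$ with the solution $(\tilde u,\tilde v)$ on $\mathbb R^N$ that has data $(\phi_j,0)$ and no control. This solution depends only on $(t,x_1)$ and is $2\pi/\sqrt\lambda$-periodic in $x_1$.

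For $\zeta\in C_c^\infty(\Omega)$, $t\le1$ and every $n$, we have
$$\big\|S(t)[\zeta\cos kx_1]-e^{-k^2t}\zeta\cos kx_1\big\|\le C_\zeta k^{-1}e^{-k^2t/8}+C_{\zeta,n}k^{-n}.\tag{3.8}$$
For the heat semigroup on $\mathbb R^N$, this follows from the rapid decay of $\hat\zeta$ and from
$$|e^{-t|\xi\pm ke_1|^2}-e^{-tk^2}|\le C|\xi|k^{-1}e^{-k^2t/8}\qquad(|\xi|\le k/2).$$
On $\partial\Omega$, the whole-space solution is $O(k^{-n})$ uniformly in $t$, by integration by parts against the heat kernel. The maximum principle then gives (3.8) on $\Omega$.

The $\zeta_j$ have disjoint supports. Hence, for large $\lambda$, Lemma 3.2 applies to both solutions with a constant $M_0$ depending only on the system, $U$ and $\|u_1\|$. In particular, **$M$ and $t_*$ do not depend on $\delta,\rho,\lambda,T_0$.**

Let $x_0\in F_\rho\cap\Omega_j$. Let $B$ be a ball centered at $x_0$, with radius independent of $x_0$ and $\lambda$, such that $\zeta_j=1$ on $3B$. By (3.5), (3.8) and Proposition 3.4,
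$$u,\ \tilde u=-\eta_jU_\lambda+U_\mu+o(1)\,t^{-\nu}\quad\text{on }(0,t_1]\times3B.\tag{3.9}$$
With $u^\flat=\sum_j\zeta_ju^j$, we also have
$$u(t)=S_1(t)u^\flat+\mathcal Kv(t)+\text{negligible}\quad\text{on }[t_1,t_*]\times\Omega.\tag{3.10}$$

To localize estimates, we use
$$\Psi(x)=\frac1N\sum_{i=1}^N\cosh\frac{x_i-x_{0,i}}{\sqrt{t_1}}\ge1.$$
It satisfies $\Delta\Psi=\Psi/t_1$, and $1/\Psi$ is negligible outside any fixed ball centered at $x_0$. The barrier $e^{d_2t/t_1}\Psi$ and its translates give the following rule. Suppose the maximum principle is applied on a fixed ball, during a subinterval of $(0,t_1)$, to a function bounded by a power of $\lambda$. Then the lateral boundary contributes a negligible amount on any smaller ball.

### 3.4. Second step of the proof: force the sign of $v$

Put $k_0=(\gamma/2)^\gamma$. Then $pk_0^{p-1}\ge\beta$.

**Lemma 3.6.** *There is $s_0>1$ with the following property. Let $\ell\in\{\lambda,\mu\}$ and $t'\le t_1$, with $\ell t'\to\infty$. Suppose that $u=\pm U_\ell+o(1)t^{-\nu}$ on $[1/\ell,t']\times3B$. Then, for large $\lambda$,*
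$$\pm v\ge k_0t^{-\gamma}\quad\text{on }[s_0/\ell,t']\times B.$$
*The same holds for $(\tilde u,\tilde v)$.*

*Proof.* Since $m$ and $p$ are odd, it is enough to treat the sign $+$. By (3.6),
$$\partial_tv-d_2\Delta v+v^p=U_\ell^m+o(1)t^{-\gamma-1}\quad\text{on }[1/\ell,t']\times3B.\tag{3.11}$$
Choose $k_0<k_1<k_2<\gamma^\gamma$, so that $\gamma k_1-k_1^p>0$. Let $\underline V$ solve (3.7) with $\underline V(1)=-M$. By Proposition 3.5, we can fix $s_0$ such that
$$\underline V(s_0)\ge k_2s_0^{-\gamma},\qquad s^{\gamma+1}|U(s)|^m\le\tfrac12(\gamma k_1-k_1^p)\quad\text{for }s\ge s_0.$$

The function $\ell^\gamma\underline V(\ell t,\sqrt\ell x_1)$ solves (3.11) without the error term. It lies below $v$ at $t=1/\ell$, by (3.5). Comparison on $[1/\ell,s_0/\ell]\times3B$ gives
$$v(s_0/\ell)\ge(k_2s_0^{-\gamma}-o(1))\ell^\gamma\ge k_1(s_0/\ell)^{-\gamma}\quad\text{on }2B.$$
For $t\ge s_0/\ell$, the function $k_1t^{-\gamma}$ is a subsolution of (3.11). A second comparison, on $2B$, gives $v\ge k_1t^{-\gamma}-\text{negligible}$ on $B$. ∎

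For $t\le\lambda^{-2}$ we have $t^\nu U_\lambda=o(1)$. Set $t_0=s_0/\mu$. By (3.9) and Lemma 3.6, whatever $\eta_j$ is,
$$v,\ \tilde v\ge k_0t^{-\gamma}\quad\text{on }[t_0,\lambda^{-2}]\times B.\tag{3.12}$$

We now choose $\eta_j$, using the periodic solution only.

- If $\eta_j=0$, Lemma 3.6 with $\ell=\mu$ gives $\tilde v(t_1)\ge k_0t_1^{-\gamma}$.
- If $\eta_j=1$, Lemma 3.6 with $\ell=\lambda$ gives $\tilde v(t_1)\le-k_0t_1^{-\gamma}$, because $t^\nu U_\mu=o(1)$ for $t\ge1/\lambda$.

By continuity in $\eta_j$, for large $\lambda$ there is a value of $\eta_j$ such that $\tilde v(t_1,0)=v^j$. We fix it. Duhamel's formula on $(t_1/2,t_1)$ and (3.5) give $\|\nabla\tilde v(t_1)\|\le Ct_1^{-\gamma-1/2}\le C\lambda^{1/4}$. Since the period is $2\pi/\sqrt\lambda$,
$$\|\tilde v(t_1)-v^j\|\le C\lambda^{-1/4}.\tag{3.13}$$

### 3.5. Third step of the proof: $v$ forgets its initial value

**Lemma 3.7.** *As $\lambda\to\infty$, $v(t_1)\to v^j$ uniformly on $F_\rho\cap\Omega_j$.*

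*Proof.* Put $z=u-\tilde u$ and $w=v-\tilde v$, and define
$$\|F\|_*=\sup_B\frac{|F|}\Psi,\qquad\Theta(t)=\min(t,\lambda^{-2})^\beta,\qquad X=\sup_{(0,t_1]}\Theta\|w\|_*,\qquad Y=\sup_{(0,t_1]}\Theta\|z\|_*.$$

**Step 1: locality of the semigroup.** Let $\mathcal T$ be $S(t)$ or $t\Delta S(t)$, with $t\le Ct_1$. Let $\tilde{\mathcal T}$ be the same operator on $\mathbb R^N$. We claim that
$$\|\mathcal TF-\tilde{\mathcal T}\tilde F\|_*\le C\|F-\tilde F\|_*+\text{negligible}\cdot(\|F\|+\|\tilde F\|).\tag{3.14}$$

Extend $F$ by zero. The difference between its two heat evolutions solves the heat equation in $\Omega$, has zero initial value, and is bounded by $2\|F\|$. So this difference and its Laplacian are $O(e^{-c/t})\|F\|$ on $B$. Next, on all of $\mathbb R^N$, $|F-\tilde F|/\Psi$ is bounded by the right-hand side of (3.14). Finally, convolution with the absolute value of the kernel of $\tilde{\mathcal T}$ maps $\Psi$ to at most $C\Psi$.

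This proves (3.14). By integration, it also holds for $G(t)$.

**Step 2: estimate of $z$.** We have $u^0=\phi_j$ on $B$, and both functions are bounded by a power of $\lambda$. If $m>p$, it follows from (3.14) and Proposition 3.4 that $Y$ is negligible.

Let $m<p$. The same argument shows that the free evolutions of the two data make a negligible contribution to $Y$. For $t\le t_0$, (3.5) then gives $\Theta\|z\|_*\le Ct_0^{\beta-\gamma}$.

For $t\ge t_0$, apply (2.3) with $\tau=t/2$ to both solutions. By (3.6) and (3.14), up to a negligible term,
$$\|\mathcal Kv(t)-\tilde{\mathcal K}\tilde v(t)\|_*\le\frac Ct\int_0^{t/2}\|w\|_*\,ds+C\|w(t/2)\|_*+C\int_{t/2}^t\big(s^{-1}\|w\|_*+s^{\sigma-1}\|z\|_*\big)ds.$$
Since $\beta<1$, we have $t^{-1}\int_0^t\Theta^{-1}\le C\Theta(t)^{-1}$ and $\Theta(t)\le2\Theta(t/2)$. Therefore
$$Y\le C\big(t_0^{\beta-\gamma}+X+t_1^\sigma Y\big).\tag{3.15}$$

**Step 3: estimate of $w$.** On $(0,t_0]$, (3.5) gives $\Theta|w|\le Ct_0^{\beta-\gamma}$. On $[t_0,t_1]\times B$, we have
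$$\operatorname{sign}(w)(v^p-\tilde v^p)\ge\frac{\Theta'}{\Theta}|w|.$$
For $t<\lambda^{-2}$ this follows from (3.12) and $pk_0^{p-1}\ge\beta$, and afterwards $\Theta'=0$. Hence, by (3.6),
$$(\partial_t-d_2\Delta)(\Theta|w|)\le Ct^{\sigma-1}\Theta|w|+Ct^{\nu-\gamma-1}Y\Psi.$$
Compare $\Theta|w|$ with $y(t)\Psi(x)$, where
$$y'=(d_2/t_1+Ct^{\sigma-1})y+Ct^{\nu-\gamma-1}Y,\qquad y(t_0)=Ct_0^{\beta-\gamma}.$$
The comparison holds on $\partial B$, since $1/\Psi$ is negligible there. If $m>p$, the source is negligible, so $X\le Ct_0^{\beta-\gamma}$. If $m<p$, we obtain $X\le C(t_0^{\beta-\gamma}+t_1^\sigma Y)$, and (3.15) leads to the same bound for large $\lambda$.

Since $\Psi(x_0)=1$, we conclude that
$$|w(t_1,x_0)|\le C\lambda^{2\beta-K(\beta-\gamma)}\longrightarrow0,$$
uniformly in $x_0$. Together with (3.13), this proves the lemma. ∎

### 3.6. End of the proof: remove the interfaces

On $[t_1,t_*]$, (3.10) gives $|u|\le Ct^{-\gamma}$ if $m<p$, and $|u|\le C$ if $m>p$. Every monomial of $R$ has $j\le p-1$. If $m<p$, it even has $i+j\le p-1$, and $m\le p-2$. Since $(p-2)\gamma=1-\gamma$, in both cases
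$$|f(u,v)+v^p|\le Ct^{\gamma-1}(1+|v|)\quad\text{on }[t_1,t_*]\times\Omega.\tag{3.16}$$
For large $\lambda$, the constant does not depend on $\delta$ or $\rho$.

By (3.1) and (3.16), Lemma 3.3 applies from time $t_1$ to $|v(t)-S_2(t-t_1)v_1|$, with $b=Ct^{\gamma-1}$. For $t_1+\rho\le t\le t_*$, it gives
$$\|v(t)-S_2(t-t_1)v_1\|_{L^1}\le C\big(\|v(t_1)-v_1\|_{L^1(F_\rho)}+t^\gamma\big)+C_\delta|\log\rho|^{-1/2}.\tag{3.17}$$

We now choose the parameters in order. First take $\delta_n\to0$. Then take $\rho_n\to0$ such that $C_{\delta_n}|\log\rho_n|^{-1/2}+|\Omega\setminus F_{\rho_n}|\to0$. Finally take $\lambda_n\to\infty$ so large that the preceding estimates hold, with errors at most $1/n$ in (3.10) and Lemma 3.7. The corresponding solutions $(u_n,v_n)$ satisfy
$$u_n^\flat\to u_1\ \text{in }L^1(\Omega),\qquad\|v_n(t_1)-v_1\|_{L^1(F_{\rho_n})}\to0.$$

By (3.5) and parabolic regularity, a subsequence of $v_n$ converges to some $v_\infty$ in $C_0(\Omega)$, locally uniformly on $(0,t_*]$. Fix $t>0$ in (2.3). The first two terms converge, by dominated convergence, and the last one is $O(\tau)$ uniformly in $n$. Thus, by (3.10),
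$$u_n(t)\longrightarrow u_\infty(t)=S_1(t)u_1+\mathcal Kv_\infty(t)\quad\text{uniformly on }\Omega.$$
The limit solves the second equation for $t>0$ and satisfies (3.16). By (3.17), $v_\infty(t)\to v_1$ in $L^1$ as $t\to0$.

From (3.16) and the maximum principle, $|v_\infty(t)|\le C(1+S_2(t-s)|v_\infty(s)|)$ for $0<s<t$. Letting $s\to0$ shows that $v_\infty$ is bounded. Then $\|f(u_\infty,v_\infty)\|\le Ct^{\gamma-1}$ is integrable, and (2.3) with $\tau=t$ shows that $u_\infty$ is bounded too. By uniqueness, $(u_\infty,v_\infty)$ is the uncontrolled solution with data $(u_1,v_1)$.

Given $T$ and $\varepsilon>0$, choose $0<t<\min(T,t_*)$ such that this solution is within $\varepsilon$ of $(u_1,v_1)$ at time $t$. The construction with $T_0=T-t$ gives, for large $n$, a state within $2\varepsilon$ of the target at time $T$. Theorem 2.2 is proved. ∎

## 4. A control which prescribes the first component

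We prove Proposition 3.4. The difficulty is that the very large values of $v$ created by the control act back on $u$. Constants in this section may depend on the data, $u^0$ and $T_0$, but not on the large parameter $\Lambda$.

### 4.1. Two linear tools

The heat equation is null-controllable in any time with a bound $\|h\|_{L^\infty}\le C\|y_0\|$; see [FCZ] or [LB1, Proposition 3.2]. Let $E_\Lambda$ be the span of the Dirichlet eigenfunctions with eigenvalue at most $\Lambda$, and let $t_c\in(0,T_0)$. Choose null controls for the elements of an orthonormal eigenbasis of $E_\Lambda$, and multiply them by $-e^{a_1t}$. This gives a linear map $\xi\mapsto h_\xi$ on $E_\Lambda$, with $h_\xi=0$ after $t_c$, such that
$$\int_0^tS_1(t-s)(h_\xi1_\omega)\,ds=S_1(t)\xi\quad(t\ge t_c),\qquad\|h_\xi\|_{L^\infty}\le\Lambda^C\|\xi\|_{L^2}.\tag{4.1}$$

We also need the following multiplier theorem [IMT]: for $\varphi\in\mathcal S(\mathbb R)$, the operators $\varphi(-\Delta/\Lambda)$ are bounded on $L^\infty(\Omega)$ uniformly in $\Lambda\ge1$. By the Banach–Steinhaus theorem, the bound is uniform on bounded subsets of $\mathcal S(\mathbb R)$.

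Fix $\theta_2\in(\frac12,1)$. If $m<p$, fix also $\theta_1$ and require $\theta<\theta_1<\theta_2$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $[0,\theta_2]$, and put $P=\chi(-\Delta/\Lambda)$. The families
$$\chi(r)e^{s(r-1)}\quad(s\ge0),\qquad1_{r>0}(1-\chi(r))e^{-s(r-\theta_2)}\quad(s\ge1)$$
are bounded in $\mathcal S(\mathbb R)$, and so are their products with $r$. Hence, on bounded intervals of $t\ge0$,
$$
\begin{gathered}
\|PS_1(-t)\|+\Lambda^{-1}\|P\mathcal BS_1(-t)\|\le Ce^{\Lambda t},\qquad\|(1-P)S(t)\|\le Ce^{-\theta_2\Lambda t},\\
\|(1-P)\mathcal BS_1(t)\|\le C\Lambda e^{-\theta_2\Lambda t}\quad\text{if }t\ge1/\Lambda.
\end{gathered}\tag{4.2}
$$

### 4.2. A finite-dimensional fixed point

Let $(u_\xi,v_\xi)$ be the solution with control $h_\xi$. The map
$$\xi\longmapsto PS_1(-T_0)\big[u^0-S_1(T_0)u_0-\mathcal Kv_\xi(T_0)\big]$$
is continuous from $E_\Lambda$ to itself. It is constant if $a_2=a_3=0$, and has sublinear growth by (3.3) if $m<p$. By Brouwer's theorem, it has a fixed point $\xi$. For the corresponding solution and $t_c\le t\le T_0$, (2.2) and (4.1) give
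$$u(t)=PS_1(t-T_0)u^0+(1-P)\big[S_1(t)u_0+\mathcal Kv(t)\big]-\int_t^{T_0}P\mathcal BS_1(t-s)v(s)\,ds.\tag{4.3}$$
In particular,
$$\mathsf e=(1-P)\big[S_1(T_0)u_0-u^0+\mathcal Kv(T_0)\big].\tag{4.4}$$
The operators $P$ are uniformly bounded, and finite sums of eigenfunctions are dense in $C_0(\Omega)$. So $\|\mathsf e\|\to0$ when $\mathcal K=0$, which proves the second assertion.

### 4.3. A weighted estimate

Let $m<p$. Put $C_1=2/(1-\theta_1)$ and fix $t_c$ so small that
$$\theta C_1t_c\le(\theta_1-\theta)(T_0-t_c).$$
Define
$$W(t)=e^{\Lambda(T_0-t)},\qquad A=\Lambda^\nu+\sup_{[t_c,T_0]}\frac{\|u(t)\|}{W(t)},\qquad H=\|h_\xi\|_{L^\infty}.$$

Since $S_1(t_c)\xi=u(t_c)-S_1(t_c)u_0-\mathcal Kv(t_c)$, (3.3) and (4.1) give, for large $\Lambda$,
$$1+H\le e^{2\Lambda t_c}\big(\|u(t_c)\|+(1+H)^{\theta_1}\big).$$
Therefore
$$1+H\le Ce^{C_1\Lambda t_c}AW(t_c)\le CAW(t_c)^{\theta_1/\theta}.$$
Use this bound and (3.3) for $t\le t_c+1/\Lambda$, and use (3.2) with $\tau=1/\Lambda$ afterwards. Since $\Lambda^\gamma\le A^\theta$, we obtain on $[0,T_0]$
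$$\|v(t)\|\le CA^\theta W(t)^{\theta_1},\qquad\|g(t)\|\le C(AW(t))^C.\tag{4.5}$$

By (4.2) and (4.5), the integral in (4.3) is bounded by
$$CA^\theta\Lambda\int_t^{T_0}e^{\Lambda(s-t)}W(s)^{\theta_1}ds\le CA^\theta W(t).$$
To estimate $(1-P)\mathcal Kv(t)$, split the integral at $t-1/\Lambda$. Since $\theta_2>\theta_1$, (4.2) bounds the first part by $CA^\theta W(t)^{\theta_1}$. By (3.4), the second part is at most $CA^\theta W(t)^{\theta_1}\log(AW(t))$. Thus
$$\|(1-P)\mathcal Kv(t)\|\le CA^\theta(\log A)\,W(t).\tag{4.6}$$

Returning to (4.3), we get $A\le\Lambda^\nu+C+CA^\theta\log A$. As $\theta<1$, this forces $A\le2\Lambda^\nu$ for large $\Lambda$. By (4.4) and (4.6), $\|\mathsf e\|\le C\Lambda^\gamma\log\Lambda$.

Finally, $\chi(-2\Delta/\Lambda)\mathsf e=0$ by (4.4). We may therefore apply (4.2) with $\Lambda/2$ in place of $\Lambda$:
$$\|S(t)\mathsf e\|\le C\Lambda^\gamma(\log\Lambda)e^{-\theta_2\Lambda t/2}\le C\Lambda^{\gamma-\beta}(\log\Lambda)\,t^{-\beta}.$$
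Since $\beta>\gamma$, Proposition 3.4 follows by taking $\Lambda$ large. ∎

## 5. A wave of zero mean which forces positivity

We prove Proposition 3.5. After a time translation of $U$, we may consider solutions on $[0,\infty)\times\mathbb T$. The wave will be the sum of a fast part, which erases $V(0)$, and a slow part, which breaks the symmetry. We write $\langle\cdot\rangle$ for the mean over $\mathbb T$, and $\mathcal L=\partial_s-d_2\partial_y^2$.

### 5.1. A sufficient condition

**Lemma 5.1.** *There is $b_*>0$ with the following property. Suppose that $0<b\le b_*$, $V(s')\ge2b$, and $|U|^m\le be^{-(s-s')}$ for $s\ge s'$. Then $V$ satisfies the conclusion of Proposition 3.5.*

*Proof.* We have $V\ge Y$, where $Y'=-Y^p-be^{-(s-s')}$ and $Y(s')=2b$. Let $Y_0'=-2^pY_0^p$ and $Y_0(s')=b/2$. If $(3b)^p\le b/2$, then $Y_0+\frac32be^{-(s-s')}$ is a subsolution of the equation for $Y$. So $Y\ge cs^{-\gamma}$ for large $s$. It follows that $(Y^{1-p})'\to p-1$, and hence $s^\gamma Y\to\gamma^\gamma$. ∎

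### 5.2. The fast part

Fix $\delta>0$. If $m<p$, then $\nu(m-1)=\gamma+1-\nu<1$, and we require $\nu(m-1)(1+\delta)<1$. For a large integer $k$, put
$$\Phi_k=k^{2\nu(1+\delta)}e^{-k^2s}\cos ky,\qquad s_k^*=2\nu\delta k^{-2}\log k,\qquad s_k=k^{-2}\log^2k.$$
At time $s_k^*$ the amplitude of $\Phi_k$ is $k^{2\nu}$. At time $s_k$ it is $O(k^{-\infty})$, meaning $O(k^{-n})$ for all $n$. For $\eta\in[0,1]$, let $V_{k,\eta}$ solve
$$\mathcal LV_{k,\eta}+V_{k,\eta}^p=(\Phi_k+\eta)^m,\qquad V_{k,\eta}(0)=0.$$

**Lemma 5.2.**

1. *For $s\ge s_k^*$, we have $\|V_{k,0}(s)\|\le Ck^{2\gamma}e^{-ck^2(s-s_k^*)}$.*
2. *Fix $c_0>0$. If $w\ge0$ satisfies $\mathcal Lw+c_0|V_{k,\eta}|^{p-1}w\le0$ on $[k^{-2},s_k]\times\mathbb T$, then $\|w(s_k)\|\le O(k^{-\infty})\|w(k^{-2})\|$, uniformly in $\eta$.*

*Proof.* Use the variables $\hat s=k^2s$, $\hat y=ky$ and $\hat V=k^{-2\gamma}V_{k,\eta}$. The equation keeps its form, with forcing $\hat U^m$, where
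$$\hat U=k^{2\nu\delta}e^{-\hat s}\cos\hat y+k^{-2\nu}\eta.$$

1. By the argument for (3.2), $\hat V$ is bounded at time $\hat s^*=k^2s_k^*$, uniformly in $k$. It is odd about each zero of $\cos\hat y$, so it vanishes there. Comparison on $|\hat y|\le\pi/2$ with $\pm Ce^{-c(\hat s-\hat s^*)}\cos(\hat y/2)$ proves the claim.

2. Let $r=k^{-\delta'}$ with $0<\delta'(1+3\nu)<2\nu\delta$, and put $A=r^{-3\gamma}$. Take a point at distance at least $2r$ from the zeros of $\cos\hat y$, and suppose for instance that the cosine is positive there. On the interval of radius $r$ around this point, for $\hat s\le2$ and large $k$,
$$\hat U^m\ge(crk^{2\nu\delta})^m\ge A^p.$$
By (3.1), Proposition 1.3 applies to $(A-\hat V)^+$. At the point considered, for $1\le\hat s\le2$, it gives $\hat V\ge A-Cr^{-2\gamma}\ge A/2$.

Thus, during this time, $|\hat V|^{p-1}\ge cr^{-3}$ outside intervals of length $4r$ centered at the zeros of the cosine. Poincaré's inequality near these intervals gives
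$$\int\big(d_2|\partial_{\hat y}w|^2+c_0|\hat V|^{p-1}w^2\big)\ge cr^{-2}\int w^2.$$
Between $\hat s=1$ and $\hat s=2$, the $L^2$ norm of $w$ is therefore multiplied by at most $\exp(-ck^{2\delta'})$. The $L^2$–$L^\infty$ estimate for the heat equation concludes. ∎

From now on, $U=\Phi_k+\tilde U$, where the slow part $\tilde U$ is chosen before $k$. Let $V$ be any solution of (3.7). As in (3.2), we have $\|V(k^{-2})\|\le k^C$ independently of $V(0)$. All the estimates below are uniform in $V(0)$.

### 5.3. The case $m<p$

**Step 1: a slow part that works for zero data.** Let
$$Z_0=e^{-s}\cos y+\tau e^{-4s}\cos2y,\qquad\tilde U=\varepsilon Z_0.$$
Let $\tilde V$ solve (3.7) with forcing $\tilde U^m$ and $\tilde V(0)=0$. Define $Z_1$ by $\mathcal LZ_1=Z_0^m$ and $Z_1(0)=0$. We use the fact that $\langle\cos^{n-1}y\cos2y\rangle>0$ for odd $n\ge3$.

Suppose first that $m\ge3$. As $s\to\infty$, $Z_1$ converges uniformly to $I=\int_0^\infty\langle Z_0^m\rangle ds$. This number vanishes at $\tau=0$ and has positive derivative there. Fix a small $\tau>0$, so that $I>0$. By the maximum principle, $\tilde V=\varepsilon^mZ_1+O(\varepsilon^{mp}s)$.

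Suppose now that $m=1$. Then $Z_1=w_1(s)\cos y+\tau w_2(s)\cos2y$, where $w_1,w_2$ are positive for $s>0$ and decay exponentially. Let $\mathcal LZ_2=-Z_1^p$ and $Z_2(0)=0$. Then $Z_2$ converges uniformly to $I=-\int_0^\infty\langle Z_1^p\rangle ds$, which is positive for small $\tau<0$. Fix such a $\tau$. By the maximum principle, $\tilde V=\varepsilon Z_1+\varepsilon^pZ_2+O(\varepsilon^{2p-1}s)$.

At time $s'=\log^2\varepsilon$, we thus have $\tilde V=\varepsilon^n(I+o(1))$, with $n=m$ in the first case and $n=p$ in the second. At that time $\tilde U$ is smaller than any power of $\varepsilon$. We can therefore fix $\varepsilon$ and $b\in(0,b_*]$ such that
$$\tilde V(s')\ge3b,\qquad|\tilde U|^m\le\tfrac b2e^{-(s-s')}\quad(s\ge s').$$

**Step 2: the fast part produces zero data.** By (3.1), $w=|V-V_{k,0}|$ satisfies
$$\mathcal Lw+c|V_{k,0}|^{p-1}w\le C(1+|\Phi_k|^{m-1}).$$
Lemma 5.2 and Duhamel's formula give
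$$\|V(s_k)\|\le O(k^{-\infty})+Cs_k\big(1+k^{2\nu(1+\delta)(m-1)}\big),$$
which tends to zero by the choice of $\delta$. After $s_k$, the wave $\Phi_k$ is $O(k^{-\infty})e^{-k^2(s-s_k)}$. By the maximum principle, $V(s')\to\tilde V(s')$ uniformly. For large $k$, Lemma 5.1 therefore applies to every $V$.

### 5.4. The case $m>p$

Here the fast part amplifies a small bias. Put $\eta_k=k^{2(\nu-\gamma)}$, which tends to zero because $\nu<\gamma$.

**Step 1: a constant bias.** On $J_k=[s_k^*,s_k^*+k^{-2}]$, (3.1) gives
$$(\Phi_k+\eta_k)^m-\Phi_k^m\ge c\eta_k\Phi_k^{m-1}\ge c_1k^2\cos^{m-1}ky$$
for some $c_1\in(0,1]$. Put $q(s)=p(1+\|V_{k,0}(s)\|)^{p-1}$. By Lemma 5.2, $\int_{s_k^*}^{s_k}q\le C$. Let $D$ solve
$$\mathcal LD+qD=c_1k^21_{J_k}(s)\cos^{m-1}ky,\qquad D(s_k^*)=0.$$
Then $0\le D\le1$, so $V_{k,0}+D$ is a subsolution of the equation for $V_{k,\eta_k}$. Also $V_{k,0}\le V_{k,\eta_k}$ at time $s_k^*$, by comparison. Hence $V_{k,\eta_k}\ge V_{k,0}+D$ for $s\ge s_k^*$.

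Since $k^2(s_k-s_k^*)\to\infty$, we have $D(s_k)\ge e^{-C}c_1(\langle\cos^{m-1}y\rangle-o(1))$. There is thus $c_2>0$, independent of $k$, such that
$$V_{k,\eta_k}(s_k)\ge2c_2.\tag{5.1}$$

**Step 2: a bias of zero mean.** For small $\rho>0$, choose an even trigonometric polynomial $Z$ of zero mean that is positive for $\rho/2\le|y|\le\pi$. One minus a Fejér kernel of high order will do. Put $\tilde U=\varepsilon e^{s\partial_y^2}Z$. For large $k$, we have $\tilde U\ge\eta_k$ on $[0,s_k]\times\{\rho/2\le|y|\le\pi\}$. So $w=(V_{k,\eta_k}-V)^+$ satisfies
$$\mathcal Lw+c|V_{k,\eta_k}|^{p-1}w\le k^C1_{|y|<\rho/2}\qquad(s\le s_k).$$
By Lemma 5.2 and the Gaussian bound for the heat kernel, $w(s_k)=O(k^{-\infty})$ for $|y|\ge\rho$. By (5.1), $V(s_k)\ge c_2$ there.

Let $Y'=-Y^p$ and $Y(s_k)=c_2$. For $s\ge s_k$, the function $w=(Y-V)^+$ satisfies
$$\mathcal Lw+cw^p\le|U|^m\le C_\rho\varepsilon+o(1),$$
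and it vanishes at time $s_k$ for $|y|\ge\rho$. Apply Lemma 3.3 on $\mathbb T$, with $\psi_1=\sin y$, up to $s=\frac12$. Then use the $L^1$–$L^\infty$ estimate for the heat equation. We get
$$\|w(1)\|\le C|\log\rho|^{-1/2}+C_\rho\varepsilon+o(1).$$
On the other hand, $Y(1)$ is bounded below by a positive constant independent of $\rho,\varepsilon,k$. Choose $\rho$ small, then $\varepsilon$ small, then $k$ large. Lemma 5.1 then applies to every $V$, with $s'=1$. Proposition 3.5 is proved. ∎

## 6. Global exact controllability to trajectories

We use the following form of the linear test. It is close to results of [dT], [AKBDK] and [GBPG], and is proved in Appendix A.2.

**Proposition 6.1.** *Let $(\bar u,\bar v)$ be a bounded solution of (NL) on $[t_a,t_b]$, with a bounded control. Suppose that $\partial_uf_2(\bar u,\bar v)$ has constant sign and is bounded away from zero on $(t_a,t_b)\times\omega_0$, for some ball $\omega_0\subset\omega$. Then every state close enough to $(\bar u,\bar v)(t_a)$ in $L^\infty(\Omega)^2$ can be steered to $(\bar u,\bar v)(t_b)$ by a bounded control.*

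*Proof of Theorem 2.3.* By Theorem 2.2, (NL) is globally approximately controllable in any time. Let $(\bar u,\bar v)$ be the target trajectory. It is smooth inside $Q_T$, by interior regularity.

If $\partial_uf_2(\bar u,\bar v)\not\equiv0$ on $(0,T)\times\omega$, choose a cylinder as in Proposition 6.1, with $t_a>0$. We steer the data close to $(\bar u,\bar v)(t_a)$, join the trajectory at $t_b$, and follow it afterwards.

Otherwise, it suffices to build a *controlled* trajectory on some interval $[t_a,T]$ that has the same final state and a coupling that does not vanish identically on $\omega$. Its initial state is irrelevant. We use a flat perturbation, in the spirit of [CGR].

Let $r\ge2$ be the smallest positive integer such that $\partial_u^rf_2(\bar u,\bar v)\not\equiv0$ on $(0,T)\times\omega$. It exists by assumption. Let $(t^*,x^*)$ be a point of this set where the derivative is nonzero. Near this point,
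$$f_2(\bar u+z,\bar v+w)-f_2(\bar u,\bar v)=z^rA_1(t,x,z)+wA_2(t,x,z,w),$$
where $A_1,A_2$ are smooth, and $A_1$ is nonzero, of sign $\varsigma$, for small $z$. Put
$$\varrho=(2Nd_2+1)(t^*-t)-|x-x^*|^2,\qquad E=e^{-1/\varrho}1_{\varrho>0},\qquad w=-\varsigma E.$$
A direct computation gives
$$(\partial_t-d_2\Delta)w=\varsigma E\varrho^{-4}q,\qquad q=\varrho^2+4d_2|x-x^*|^2(1-2\varrho),$$
and $q\ge\varrho^2$ near $(t^*,x^*)$. The pair $(\bar u+z,\bar v+w)$ therefore solves the second equation of (NL) provided
$$z=\Big(\frac{E\varrho^{-4}(q+\varrho^4A_2)}{|A_1|}\Big)^{1/r}.\tag{6.1}$$

Near $(t^*,x^*,0)$ we have $q+\varrho^4A_2\ge\varrho^2/2$. So every derivative of the right-hand side of (6.1) is bounded by $e^{-1/(r\varrho)}$ times a power of $1/\varrho$. Extended by zero to $\varrho\le0$, this right-hand side is smooth in $(t,x,z)$ and flat on $\{\varrho=0\}$. The implicit function theorem gives a smooth solution $z(t,x)$ near $(t^*,x^*)$, positive where $\varrho>0$ and zero elsewhere.

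Take $t_a<t^*$ close to $t^*$. On $[t_a,T]$, the functions $z$ and $w$ extend by zero, are compactly supported in $\omega$, and vanish for $t\ge t^*$. The first equation of (NL) then defines a bounded control supported in $\omega$. Finally, (6.1) gives $|w|\le Cz^r$, so
$$\partial_uf_2(\bar u+z,\bar v+w)=rz^{r-1}A_1+O(z^r).$$
This is nonzero where $\varrho$ is small and positive, as required. ∎

## 7. The borderline "power system"

We prove Theorem 2.5, with the normalization $d_1=1$.

If $m$ is even, take $v_0\ge0$ with $v_0\neq0$. Then $v$ stays above the positive solution obtained with $u=0$, so null-controllability fails. If $m$ is odd and $m\ne p$, Theorem 2.3 applies.

Let $m=p$. By Theorem 1.2, it is enough to reach arbitrarily small states in an arbitrarily short time. Define $F_\rho$ as in Lemma 3.3 from a defining function of $\partial\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $F_\rho$. By the second assertion of Proposition 3.4, we can bring $u$ within $e^{-k}$ of $\zeta\Phi_k(0,x_1)$ in any time. We then switch off the control and restart time.

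Near $F_\rho$, we have $u=\Phi_k+O(k^{-\infty})$ for $t\le s_k$. On $[k^{-2},s_k]$, the function $w=|v-V_{k,0}(t,x_1)|$ is bounded by $k^C$, and near $F_\rho$ it satisfies
$$\partial_tw-d_2\Delta w+c|V_{k,0}|^{p-1}w\le O(k^{-\infty}).$$
Compare it with the periodic solution of the associated homogeneous equation that equals $k^C$ at time $k^{-2}$. The lateral boundary is handled as in Section 3.3, with $s_k$ in place of $t_1$. Lemma 5.2, whose proof does not use $m\ne p$, shows that $v(s_k)\to0$ uniformly on $F_\rho$.

For $s_k\le t\le1$, (3.8) gives $\|u(t)\|=O(k^{-\infty})$. Apply Lemma 3.3 to $|v|$, and then the $L^1$–$L^\infty$ estimate. For fixed $\tau\in(0,1]$ and small $\rho$, we obtain
$$\limsup_{k\to\infty}\big(\|u(\tau)\|+\|v(\tau)\|\big)\le C_\tau|\log\rho|^{-1/2}.$$
Since $\rho$ is arbitrary, the first assertion follows.

For the second assertion, let $m=p$ and $d_1=d_2$, and take a ball $B(x_0,r)\subset\Omega\setminus\overline\omega$. By (3.1), $w=|u-v|$ satisfies $\partial_tw-\Delta w+cw^p\le0$ in this ball. Starting from zero data, Proposition 1.3 gives
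$$|u-v|(T,x_0)\le Cr^{-2\gamma}\quad\text{for every $T$ and every control.}$$
This excludes approximate controllability. Now take $\bar v_0\in C_0(\Omega)$ with $\bar v_0(x_0)>Cr^{-2\gamma}$. For small $T$, the uncontrolled trajectory issued from $(0,\bar v_0)$ violates the bound, so it cannot be reached. ∎

## Appendix A

### A.1. Proof of Lemma 3.3

Let $\Gamma:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\xi(t,x)=\prod_i\Gamma\Big(\frac{\log(t+\psi_i^2)}{\log\rho}\Big),\qquad\mathcal H=\frac1{|\log\rho|}\sum_i\frac{1_{\rho^2\le t+\psi_i^2\le\rho}}{t+\psi_i^2}.$$
The function $\xi(0,\cdot)$ is supported in $F_\rho$, and $\xi=1$ for $t\ge\rho$. Moreover, $|\partial_t\xi^3|+d_2|\Delta\xi^3|\le C'\xi\mathcal H$.

The set $\{t+\psi_i^2\le r\}$ has measure $O(r^{3/2})$. A dyadic decomposition therefore gives
$$\iint\mathcal H^{3/2}\le C'|\log\rho|^{-1/2}.$$

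Test the inequality for $w$ against $\xi^3$. The boundary term has the favorable sign, because $w\ge0$ vanishes on $\partial\mathcal O$. Using $w^p\ge w^3-w$ and $C'w\xi\mathcal H\le c_0w^3\xi^3+C''\mathcal H^{3/2}$, we get
$$\frac d{dt}\int w\xi^3\le(b+c_0)\int w\xi^3+b|\mathcal O|+C''\int\mathcal H^{3/2}.$$
Gronwall's lemma concludes. ∎

### A.2. Proof of Proposition 6.1

Let $y$ denote the difference between the state and $\bar y=(\bar u,\bar v)$. It solves a linear system with potentials $A_{ij}=\int_0^1\partial_jf_i(\bar y+\tau y)\,d\tau$. For $\|y\|_{L^\infty}\le r$ with $r$ small, these potentials are uniformly bounded. Moreover, $A_{21}$ keeps its sign and stays away from zero on $(t_a,t_b)\times\omega_0$. We freeze such a $y$ and consider the adjoint system
$$-\partial_t\varphi-d_1\Delta\varphi=A_{11}\varphi+A_{21}\psi,\qquad-\partial_t\psi-d_2\Delta\psi=a_3\Delta\varphi+A_{12}\varphi+A_{22}\psi.$$

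Let $\omega_1\Subset\omega_0$ be a ball and put $\xi(t)=((t-t_a)(t_b-t))^{-1}$. The Carleman estimate of [FI] (see also [FCG]) provides a positive function $\alpha_0\in C^2(\overline\Omega)$ with the following property. Put $E=e^{-s\alpha_0\xi}$. For $j\in\{3,5\}$, $i\in\{1,2\}$, large $s$ and $\phi$ vanishing on $\partial\Omega$,
$$
\begin{aligned}
I_j(\phi)&:=\iint E^2\Big[(s\xi)^{j-4}\big(|\partial_t\phi|^2+|\Delta\phi|^2\big)+(s\xi)^{j-2}|\nabla\phi|^2+(s\xi)^j\phi^2\Big]\\
&\le C\iint E^2(s\xi)^{j-3}|\partial_t\phi+d_i\Delta\phi|^2+C\iint_{\omega_1}E^2(s\xi)^j\phi^2.
\end{aligned}
$$
The case $j=5$ follows from the usual case $j=3$ applied to $\xi\phi$.

Put $I=I_5(\varphi)+I_3(\psi)$. For a fixed large $s$, all the global terms on the right are absorbed, and
$$I\le C\iint_{\omega_1}E^2(\xi^5\varphi^2+\xi^3\psi^2).$$
Let $\zeta\in C_c^\infty(\omega_0)$ be nonnegative and equal to $1$ on $\omega_1$. Multiply the equation for $\varphi$ by $\zeta E^2\xi^3\psi$, and integrate by parts so that no derivative falls on $\varphi$. The sign condition on $A_{21}$ yields
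$$\iint_{\omega_1}E^2\xi^3\psi^2\le\varepsilon I+C_\varepsilon\iint_{\omega_0}E^2\xi^7\varphi^2.$$
Hence $I\le C\iint_{\omega_0}E^2\xi^7\varphi^2$.

The space-time $H^1$ norm of $E\varphi$ is at most $CI^{1/2}$. So is its $L^q$ norm, for some $q>2$. Interpolate $L^2$ between $L^1$ and $L^q$, placing all powers of $\xi$ in the $L^1$ factor, where $E$ absorbs them. This gives $I^{1/2}\le C\iint_{\omega_0}|\varphi|$. By the energy estimate,
$$\|(\varphi,\psi)(t_a)\|_{L^2}\le C\iint_{\omega_0}|\varphi|.$$

By duality, every initial difference $y_0$ has a null control with $\|h\|_{L^\infty}\le C\|y_0\|$, uniformly in the frozen $y$. Associate with $y$ the set of states produced by such controls. This set is nonempty and convex. For small $\|y_0\|$, it lies in a fixed $L^2$-compact subset of $\{\|y\|_{L^\infty}\le r\}$, by the $L^\infty$ and energy estimates. The graph of this map is closed in $L^2$. Kakutani's theorem gives a fixed point, which is the required solution. ∎
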